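\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Swap}{\textsc{Swap}}
\newcommand{\TS}{\textsc{Train-and-Swap}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip\noindent\textbf{Keywords:} #1}

\begin{document}

\title{Online Matroid Intersection: Beating Greedy by a Logarithmic Factor for Random Arrival}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Beating Greedy by a Logarithmic Factor}
\institute{}
\maketitle

\begin{abstract}
In online $k$-matroid intersection, the elements of an unknown ground set arrive in random order, and we must irrevocably select a large set that is independent in $k$ matroids. The greedy algorithm is $1/k$-competitive, and Guruganesh and Singla improved this by an additive $\Omega(1/k^4)$. We show that for matroids represented over a common field, random arrival is worth an unbounded factor: there is an $\Omega(\log k/k)$-competitive algorithm. The same ratio holds for hypergraph matching and linear matroid $k$-parity. It depends on neither the size nor the rank of the instance, and it is within a factor $\exp(O(\sqrt{\log k}))$ of the best possible. The algorithm is not efficient, which is unavoidable unless $\mathbf{NP}\subseteq\mathbf{BPP}$.

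These results follow from a theorem on arbitrary downward-closed constraints. A constraint that satisfies a Bollob\'as two-families inequality with exponent $\beta$ admits the ratio $\Omega(\log\beta/\beta)$, and this dependence on $\beta$ is optimal.

\keywords{online algorithms; matroid intersection; random order; hypergraph matching; set-pair inequalities}
\end{abstract}

\section{Introduction}

In the \emph{online $k$-matroid intersection problem}, $k$ matroids share a ground set $E$ of $m$ elements. The elements are revealed in a uniformly random order. An algorithm that knows $m$, but not $E$, must pick or discard each one on arrival, and its picks must stay independent in all $k$ matroids. It is $c$-competitive if it picks at least $cr$ elements in expectation, where $r$ is the largest size of a common independent set.

Picking whenever possible is $1/k$-competitive. Guruganesh and Singla~\cite{GS} gave the ratio $1/k+\Omega(1/k^4)$, which improves on greedy by a factor that tends to one. Can random order be worth more than a constant factor? We show that it can. Say that the matroids are \emph{represented over a common field} if each arriving element reveals one vector for each matroid, all over the same field, and independence means linear independence.

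\begin{theorem}\label{thm:main}
Online intersection of $k$ matroids represented over a common field has an $\Omega(\log k/k)$-competitive randomized algorithm in the random arrival model.
\end{theorem}

The theorem covers any mixture of partition, graphic, transversal and laminar matroids, since all of these can be represented over the rationals. Its proof also handles \emph{linear matroid $k$-parity}. There each element is a list of at most $k$ vectors from one vector space, and the vectors of all picked elements must be linearly independent together.

\begin{corollary}\label{cor:parity}
Linear matroid $k$-parity, and matching in hypergraphs whose edges have at most $k$ vertices, have $\Omega(\log k/k)$-competitive algorithms in the random arrival model.
\end{corollary}

We use only one property of linear matroids, a set-pair inequality of Bollob\'as type. Its strength is measured by a number that we call the \emph{exponent} of a constraint (Definition~\ref{def:exp}). For $k$ linear matroids the exponent is $k$. We determine the best ratio that this number guarantees.

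\begin{theorem}\label{thm:general}
Let $\beta\ge2$. Every downward-closed constraint with exponent $\beta$ has an $\Omega(\log\beta/\beta)$-competitive algorithm in the random arrival model. For some constraint with exponent $\beta$, every algorithm has ratio $O(\log\beta/\beta)$.
\end{theorem}

The bound is tight for a natural problem. In \emph{online $k$-conjunction selection}, each element is a conjunction of at most $k$ Boolean literals, and the picked conjunctions must be simultaneously satisfiable.

\begin{corollary}\label{cor:and}
The optimal competitive ratio for online $k$-conjunction selection in the random arrival model is $\Theta(\log k/k)$.
\end{corollary}

Finally, when $m/r$ is not too large we need neither a representation nor a set-pair inequality. The next result gives the ratio $\Omega(\log k/k)$ for $k$ \emph{arbitrary} matroids whenever $m\le \eu^{k}r$.

\begin{proposition}\label{prop:warm}
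Suppose that $m\le \eu^{\ell}r$ for a known $\ell\ge2$. Then every downward-closed constraint has an $\Omega(\log\ell/\ell)$-competitive algorithm that uses only independence queries on arrived elements.
\end{proposition}

\subsection{Comparison to Previous Work}

We know of no published $\omega(1/k)$ ratio for this problem, even for partition matroids. Guarantees for the weighted problem do not help. They are $\Omega(1/k)$ for hypergraph matching~\cite{KRTV} and $1/(8k^2(k+1))$ for general matroids~\cite{ABHHMS}.

The known impossibility results use an instance of Babaioff, Immorlica and Kleinberg~\cite{BIK}. Improving on~\cite{KW,SVW}, Fotakis, Platanos and Tolias~\cite{FPT} recently expressed it with few partition matroids. Their result implies that no algorithm beats $\exp(O(\sqrt{\log k}))/k$ in our model (Section~\ref{sec:limits}). They also observe, using a bound of Alon and Alweiss~\cite{AA}, that this particular instance cannot show a gap larger than $O(k/\log k)$. Theorem~\ref{thm:main} says that in random order no instance on linear matroids can.

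For an arbitrary downward-closed constraint with zero-one values, Rubinstein~\cite{Rub} gave an $\Omega(1/\log m)$-competitive algorithm. A universe of size $m$ has exponent at most $\ln m$, so Theorem~\ref{thm:general} replaces $\log m$ by a parameter that can stay bounded as the instance grows, and gains a further logarithm.

Our algorithms take exponential time. This cannot be avoided for Theorem~\ref{thm:main}. An online algorithm is also an offline one, and polynomial-time algorithms cannot achieve $\omega(1/k)$ even for partition matroids unless $\mathbf{NP}\subseteq\mathbf{BPP}$~\cite{LST}. The optimal constant in this offline bound was recently found~\cite{Settle}. Thus, for large $k$, irrevocable decisions in random order cost less than polynomial running time does.

We do not settle the problem completely. Our gain is asymptotic in $k$ and gives nothing new for two matroids. For arbitrary matroids we beat greedy only under the size restriction of Proposition~\ref{prop:warm}. For linear matroids, a factor $\exp(O(\sqrt{\log k}))$ still separates the two bounds.

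\subsection{Our Techniques}

A natural plan is to find a solution $J$ in a sample, and then trade its elements one at a time for later arrivals. The danger is that $J$ may be a fluke of the sample, with no substitutes among the later arrivals. We avoid this by drawing $J$ at random, with a penalty on its size, from a family whose members have size at least $a$. If large members outweigh those of size exactly $a$, then a typical element of $J$ has many substitutes. The trades form a reversible Markov chain, so this stays true after earlier trades.

\smallskip\noindent\textbf{Swapping Lemma (informal):} \emph{If large members of the family outweigh its members of size $a$ in a random sample, then we can pick $\Omega(a)$ elements online.}
\smallskip

A single member of size $\rho a$ has weight $\exp(\Omega(a\rho\log\rho))$. Hence if the family has only $\exp(O(ka))$ members of size $a$, we can take $\rho=O(k/\log k)$. This is the source of the logarithm.

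The number of independent sets of size $a$ is not bounded in terms of $k$ and $a$, so the main task is to find a suitable subfamily from the sample. We call a small set \emph{replaceable} if, however it is extended, half of it can be rebuilt with very many choices at each step. If the optimum contains many disjoint replaceable sets, then even a tiny sample contains an independent set of size $32a$. In that case we use sets that are lexicographically first relative to such a sample. Otherwise most of the optimum has no replaceable subset, and we use sets with this property. In both cases the set-pair inequality shows that the family has few small members.

Several ingredients are borrowed. Reversible updates of a reference sample come from Singla's proof of the matroid secretary conjecture~\cite{Singla,ABHHMS}. Comparing the number of possible choices with the size of the optimum underlies Rubinstein's algorithm~\cite{Rub}. Our lexicographically first sets are representative sets in the sense of~\cite{Lovasz,Marx}. The Counting Lemma uses fingerprints as in the container method~\cite{KWi,BMS,ST}. We transfer counts between samples by the leave-out argument of Clarkson and Shor~\cite{CS}.

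\subsection{Further Related Work}

\noindent\textbf{Matching with Random Edge Arrivals}\\
For $k=2$, Guruganesh and Singla~\cite{GS} were the first to beat one half. For bipartite matching, Feng, Li and Yang~\cite{FLY} recently showed that the optimal ratio lies between $0.5535$ and $0.7043$.

\smallskip\noindent\textbf{Prophet Inequalities}\\
With known value distributions and adversarial order, $k$ matroids admit the ratio $\Omega(1/k)$~\cite{KW}, and in fact $1/(k+1)$~\cite{MNV}. No algorithm beats $O(\log k/k)$~\cite{FPT}. The instance behind that bound uses many scales of weights, so it does not apply to our problem.

\section{Warmup: Ground Sets of Bounded Size}\label{sec:warm}

This section introduces the online part of our algorithm and uses it to prove Proposition~\ref{prop:warm}.

\subsection{Definitions and Notation}

A \emph{constraint} is a universe $U$ with a nonempty downward-closed family $\I$ of finite subsets, called \emph{independent}. An instance is a finite set $E\subseteq U$. Let $\OPT$ be a fixed largest independent subset of $E$, and let $r=|\OPT|$. Sets $A$ and $B$ are \emph{compatible} if they are disjoint and $A\cup B\in\I$. We write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$.

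The algorithm can draw $m$ uniform numbers, sort them, and attach them to the arrivals. We therefore assume that the elements have independent uniform \emph{arrival times} in $[0,1]$. The next lemma lets us guess the scale of the optimum.

\begin{lemma}\label{lem:scale}
Let $\rho\ge1$ and suppose $r\ge32\rho$. From the elements that arrive by time $1/2$, one can compute an integer $a$ such that, with probability at least $7/8$, we have $a\ge r/(32\rho)$ and the remaining elements contain an independent set of size at least $\rho a$.
\end{lemma}
\begin{proof}
Let $\hat r$ be the optimum among the first elements, and put $a=\lfloor\hat r/(4\rho)\rfloor$. By Chebyshev's inequality, with probability at least $1-4/r\ge7/8$, both halves of the time interval receive at least $r/4$ elements of $\OPT$. Then $r/4\le\hat r\le r$. Hence $\rho a\le r/4$ and $a\ge r/(16\rho)-1\ge r/(32\rho)$. \qed
\end{proof}

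If $r<32\rho$, then picking one element is already $\Omega(1/\rho)$-competitive, and we do this with probability $1/2$. Given the set of remaining elements in Lemma~\ref{lem:scale}, their times are independent and uniform, and we can rescale them to $[0,1]$. So for the ratio $\Omega(1/\rho)$, \emph{it suffices to pick $\Omega(a)$ elements in expectation, given an integer $a\geq 1$ and an instance with optimum at least $\rho a$}.

\subsection{Swapping a Sampled Solution}

Fix $a\ge1$, put $\Delta=16a$, and let $\A$ be a collection of $a$-element subsets of $U$. A set is \emph{admissible} if it is independent, has at least $a$ elements, and all its $a$-element subsets belong to $\A$. Every subset of an admissible set with at least $a$ elements is admissible. A tuple of distinct elements is admissible if its underlying set is.

For a finite set $R$, let $N_j(R)$ be the number of admissible $j$-element subsets of $R$, and define
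\[
z_j(R)=\frac{j!\,N_j(R)}{\Delta^j},\qquad Z(R)=\sum_{j\ge a}z_j(R).
\]
So $Z(R)$ is the sum of $\Delta^{-|J|}$ over the admissible tuples $J$ in $R$, and it is nondecreasing in $R$. We call $R$ \emph{rich} if $0<z_a(R)\le z_j(R)$ for some $j>a$.

\begin{algorithm}
\caption{$\Swap(\A)$}
\begin{algorithmic}[1]
\Statex \textbf{Phase (a)}
\State Let $R$ be the set of elements that arrive by time $1/2$. If $Z(R)=0$, stop.
\State Draw an admissible tuple $J=(f_1,f_2,\dots)$ in $R$ with probability $\Delta^{-|J|}/Z(R)$.
\Statex \textbf{Phase (b)}
\State Split $(1/2,1]$ into $a$ windows of equal length.
\For{$i=1,\dots,a$}
  \State $Q\gets R-f_i$
  \For{each element $e$ arriving in window $i$}
    \If{$J-f_i+e$ is admissible}
      \State With probability $Z(Q)/Z(Q+e)$: pick $e$, replace $f_i$ by $e$ in both $J$ and $R$, and skip the rest of the window.
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
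\end{algorithm}

A picked element stays in $J$, because later iterations change other positions. Since $J$ is always admissible, the picked set is independent. We prove the following lemma in Section~\ref{sec:swap}.

\begin{lemma}[Swapping Lemma]\label{lem:swap}
If the sample $R$ of Phase~(a) is rich with probability $q$, then $\Swap(\A)$ picks at least $(1-1/\eu)(q/2-1/8)\,a$ elements in expectation. For $q\ge3/4$ this is at least $a/7$.
\end{lemma}

One large admissible set makes a sample rich, provided that there are few small ones.

\begin{lemma}\label{lem:long}
Let $\gamma\ge3$ and $\rho=400\gamma/\ln\gamma$. If $N_a(R)\le \eu^{\gamma a}$ and $R$ contains an admissible set of size at least $\rho a/8$, then $R$ is rich.
\end{lemma}
\begin{proof}
We have $0<z_a(R)\le N_a(R)\le \eu^{\gamma a}$. Let $j=\lceil\rho a/8\rceil>a$. Since $\rho\ge400\sqrt\gamma\ge128\,\eu\sqrt\gamma$,
\[
z_j(R)\ge\frac{j!}{\Delta^j}\ge\Big(\frac{j}{16\,\eu a}\Big)^j\ge\Big(\frac{\rho}{128\,\eu}\Big)^{\rho a/8}\ge\gamma^{\rho a/16}\ge \eu^{\gamma a}.\qquad\qed
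\]
\end{proof}

\begin{proof}[Proposition~\ref{prop:warm}]
Let $\gamma=2\ell+20$ and $\rho=400\gamma/\ln\gamma$, and obtain $a$ from Lemma~\ref{lem:scale}. Run \Swap\ on the remaining elements, with $\A$ consisting of all $a$-element sets. This needs only independence queries on arrived elements.

On the good event of Lemma~\ref{lem:scale},
\[
N_a(R)\le(\eu m/a)^a\le(32\rho\, \eu^{\ell+1})^a\le \eu^{\gamma a}.
\]
The sample $R$ contains each element of an independent set of size at least $\rho a$ with probability $1/2$. By Chebyshev's inequality it contains at least $\rho a/8$ of them with probability at least $3/4$. Lemmas~\ref{lem:long} and~\ref{lem:swap} now give $a/7$ picks in expectation. \qed
\end{proof}

\section{Online $k$-Matroid Intersection}\label{sec:main}

We now remove the dependence on $m$ by choosing $\A$ carefully. From here on the algorithm knows the constraint $(U,\I)$, but not the instance $E$. For represented matroids, $U$ is the set of all named tuples of vectors. Knowing the constraint then just means seeing the vectors of each arrival.

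\subsection{Bollob\'as Property}

\begin{definition}\label{def:exp}
Let $1\le i\le s$. A sequence $(A_1,B_1),\dots,(A_N,B_N)$ of pairs of subsets of $U$ is \emph{$(i,s)$-triangular} if
\begin{enumerate}
\item for every $t$, we have $|A_t|=i$ and $|B_t|\le s-i$, and $A_t$ is compatible with $B_t$;
\item $A_t$ is not compatible with $B_u$ whenever $t<u$.
\end{enumerate}
A constraint has \emph{exponent} $\beta$ if, for all $1\le i\le s$, every such sequence has length $N\le(\eu s/i)^{\beta i}$.
\end{definition}

The sets $A_t$ in a triangular sequence are distinct. So a constraint on a finite universe has exponent $\ln|U|$. Better bounds come from the skew subspace version of Bollob\'as's two-families theorem.

\begin{theorem}[Lov\'asz, Frankl, Kalai~\cite{Lovasz,Frankl,Kalai}; see~\cite{BF}]\label{thm:boll}
Let $V_1,\dots,V_N$ and $W_1,\dots,W_N$ be subspaces of a vector space over any field, with $\dim V_t\le p$ and $\dim W_t\le q$. Suppose that $V_t\cap W_t=\{0\}$ for all $t$, and $V_t\cap W_u\ne\{0\}$ for all $t<u$. Then $N\le\binom{p+q}{p}$.
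\end{theorem}

\begin{lemma}\label{lem:exp}
Linear matroid $k$-parity has exponent $k$. So do the intersection of $k$ matroids represented over a common field, and matching with edges of size at most $k$. Selection of $k$-conjunctions has exponent $k+1$.
\end{lemma}
\begin{proof}
We may assume that each element has at least one vector. In $k$-parity, two independent sets are then compatible exactly when the spans of their vectors meet only in $0$. Applying Theorem~\ref{thm:boll} to these spans gives $N\le\binom{ks}{ki}\le(\eu s/i)^{ki}$. Intersection is the special case in which the $k$ vectors lie in the $k$ summands of a direct sum. Matching is the special case of coordinate vectors.

For conjunctions, take one coordinate for each literal and one for each element. Let $V_t$ be spanned by the elements of $A_t$ and their literals. Let $W_t$ be spanned by the elements of $B_t$ and the negations of their literals. Then $A_t$ and $B_u$ are compatible exactly when $V_t\cap W_u=\{0\}$. Hence $N\le\binom{(k+1)s}{(k+1)i}$. \qed
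\end{proof}

By this lemma, Theorem~\ref{thm:main} and the algorithms in Corollaries~\ref{cor:parity} and~\ref{cor:and} follow from the first part of Theorem~\ref{thm:general}. We prove that part next.

\subsection{Definitions and Notation}

Fix a constraint with exponent $\beta\ge2$ and an integer $a\ge1$. Set
\[
s=128a,\qquad \tau=\frac1{\lceil960\,\eu^{6\beta}\rceil},\qquad D=\frac s\tau,\qquad \gamma=60\beta,\qquad \rho=\frac{400\gamma}{\ln\gamma}.
\]
Note that $\rho=O(\beta/\log\beta)$ and $\rho\ge3000$. Let $X\subseteq U$ be finite.

\begin{definition}[Depth]
For $B\in\I$, the \emph{depth} $\dep_X(B)$ is the nonnegative integer defined as follows. For $d\ge0$, we have $\dep_X(B)\ge d+1$ if and only if at least $D$ elements $e\in X\setminus B$ satisfy $B+e\in\I$ and $\dep_X(B+e)\ge d$.
\end{definition}

In words, depth $d$ means that $B$ can be extended $d$ times, with at least $D$ choices at each step. Depth is at most $|X|$, and it can only grow when $X$ grows.

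\begin{definition}[Rigid sets]
An independent set $A$ with $1\le|A|\le a$ is \emph{$X$-replaceable} if $\dep_X(B)\ge\lceil|A|/2\rceil$ for every $B\subseteq U$ that is compatible with $A$ and has $|B|\le s-|A|$. An independent set is \emph{$X$-rigid} if it has no $X$-replaceable subset.
\end{definition}

Subsets of an $X$-rigid set are $X$-rigid. An $X$-rigid set is also $X'$-rigid for every $X'\subseteq X$.

Fix a total order on $U$. For distinct sets of equal size, say that $A$ \emph{precedes} $A'$ if the largest element of their symmetric difference lies in $A'$. This is a total order on sets of each size. It is preserved by adding to both sets a set that is disjoint from them.

\begin{definition}[First sets]
An independent $a$-element set $A$ is \emph{$X$-first} if it is compatible with some $B\subseteq U$, $|B|\le s-a$, such that no $a$-element subset of $X\cup A$ that precedes $A$ is compatible with $B$. We call $B$ a \emph{witness}.
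\end{definition}

We prove the following two lemmas in Section~\ref{sec:struct}.

\begin{lemma}[Dichotomy Lemma]\label{lem:dich}
For every instance $E$, either $\OPT$ has an $E$-rigid subset of size at least $r-64a$, or $\dep_E(\emptyset)\ge32a$.
\end{lemma}

\begin{lemma}[Counting Lemma]\label{lem:count}
Among the $a$-element subsets of any finite set $X$, at most $\eu^{56\beta a}$ are $X$-rigid, and at most $\eu^{6\beta a}$ are $X$-first.
\end{lemma}

\subsection{Beating Greedy by a Logarithmic Factor}

\begin{algorithm}
\caption{$\TS(a)$}
\begin{algorithmic}[1]
\State Let $T$ be the set of elements that arrive by time $1/3$, and let $S\subseteq T$ be those that arrive by time $\tau$. Pick none of them.
\State $\A_{\mathrm{rigid}}\gets\{A:\ |A|=a\text{ and $A$ is $(T\cup A)$-rigid}\}$
\State $\A_{\mathrm{first}}\gets\{A:\ |A|=a\text{ and $A$ is $S$-first}\}$
\State Let $\A$ be one of these two collections, chosen by a fair coin.
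\State Run $\Swap(\A)$ on the remaining elements, with $(1/3,1]$ rescaled to $[0,1]$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ts}
If $r\ge\rho a$, then $\TS(a)$ picks at least $a/14$ elements in expectation.
\end{theorem}

Together with Lemma~\ref{lem:scale}, this gives the ratio $\Omega(1/\rho)=\Omega(\log\beta/\beta)$ of Theorem~\ref{thm:general}.

\subsubsection{Proof that \TS\ works:}
The sample $R$ of \Swap\ consists of the elements with times in $(1/3,2/3]$. Condition on $T$ and its arrival times. Then both collections are fixed and the remaining times are independent and uniform, so Lemma~\ref{lem:swap} applies. Its bound is affine in $q$, so we may average it over $T$. It is therefore enough to show that, for one of the two collections, $R$ is rich with overall probability at least $3/4$. The next two lemmas do this for the two cases of Lemma~\ref{lem:dich}.

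\begin{lemma}\label{lem:rigidcase}
Suppose that $r\ge\rho a$ and $\OPT$ has an $E$-rigid subset $O$ of size at least $r-64a$. Then for $\A=\A_{\mathrm{rigid}}$, the sample $R$ is rich with probability at least $4/5$.
\end{lemma}
\begin{proof}
Fix an $a$-element set $A\subseteq E$. Whether $A\in\A$ depends only on $T\setminus A$. The events $A\subseteq R$ and $A\subseteq T$ both have probability $3^{-a}$, and each is independent of $T\setminus A$. By the Counting Lemma,
\[
\E[N_a(R)]=\sum_A\Pr[A\subseteq T\text{ and $A$ is $T$-rigid}]\le \eu^{56\beta a}.
\]
By Markov's inequality, $N_a(R)\le10\,\eu^{56\beta a}\le \eu^{\gamma a}$ with probability at least $9/10$.

Every $a$-element subset $A$ of $O$ is $E$-rigid. Since $T\cup A\subseteq E$, it belongs to $\A$. Also $|O|\ge\rho a/2$, and $R$ contains each element of $O$ independently with probability $1/3$. By Chebyshev's inequality, $|O\cap R|\ge|O|/4\ge\rho a/8$ with probability at least $1-32/|O|\ge9/10$. In that case $O\cap R$ is admissible. When both events hold, Lemma~\ref{lem:long} shows that $R$ is rich. \qed
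\end{proof}

\begin{lemma}\label{lem:deepcase}
Suppose that $\dep_E(\emptyset)\ge32a$. Then for $\A=\A_{\mathrm{first}}$, the sample $R$ is rich with probability at least $4/5$.
\end{lemma}
\begin{proof}
We bound $N_a(R)$ from above and $N_{2a}(R)$ from below.

\smallskip\noindent\emph{Upper bound.} Whether an $a$-element set $A\subseteq E$ belongs to $\A$ depends only on $S\setminus A$. The events $A\subseteq R$ and $A\subseteq S$ have probabilities $3^{-a}$ and $\tau^a$, and each is independent of $S\setminus A$. Hence
\[
\E[N_a(R)]=(3\tau)^{-a}\sum_A\Pr[A\subseteq S\text{ and $A$ is $S$-first}]\le(3\tau)^{-a}\eu^{6\beta a}.
\]
So with probability at least $0.9$,
\begin{equation}\label{eq:up}
N_a(R)\le10\,(3\tau)^{-a}\eu^{6\beta a}.
\end{equation}

\noindent\emph{Lower bound.} Put $h=32a$, and let $S'\subseteq R$ be the set of elements with times in $(1/3,1/3+\tau]$. Each element lies in $S\cup S'$ independently with probability $2\tau$.

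We first find an independent $h$-element set in $S\cup S'$. Start with $Y=\emptyset$, and maintain $\dep_E(Y)\ge h-|Y|$. While $|Y|<h$, at least $D$ elements could be added to $Y$ without violating this invariant. If fewer than $D$ elements have been examined so far, examine a new one of this kind, and add it to $Y$ if it lies in $S\cup S'$. The process fails only if $D$ independent trials, each with success probability $2\tau$, produce fewer than $h$ successes. Their mean is $2\tau D=8h$. By Chebyshev's inequality, the failure probability is at most $8h/(7h)^2\le0.01$.

When it exists, let $I$ be the earliest independent $h$-element subset of $S\cup S'$ in our order. Given $S\cup S'$, each element of $I$ lies in $S'$ independently with probability $1/2$. By Hoeffding's inequality, $|I\cap S'|<2a$ has probability at most $\eu^{-12a}\le0.01$.

Every $a$-element subset $A$ of $I\cap S'$ is $S$-first, with witness $I\setminus A$. Indeed, suppose that $A'\subseteq S\cup A$ precedes $A$ and is compatible with $I\setminus A$. Then $A'\cup(I\setminus A)$ is an independent $h$-element subset of $S\cup S'$ that precedes $I$, a contradiction. Therefore $S'$ contains an admissible $2a$-element set with probability at least $0.98$.

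Now condition on the sets $S$ and $R$. This fixes $\A$, and each element of $R$ lies in $S'$ independently with probability $3\tau$. By a union bound, the conditional probability that $S'$ contains an admissible $2a$-element set is at most $(3\tau)^{2a}N_{2a}(R)$. If this quantity is below $1/2$ with probability $\eta$, then $0.98\le1-\eta/2$. So with probability at least $0.96$,
\begin{equation}\label{eq:low}
N_{2a}(R)\ge\tfrac12(3\tau)^{-2a}.
\end{equation}

Inequalities \eqref{eq:up} and \eqref{eq:low} hold together with probability at least $0.86$. In that case $z_a(R)>0$, and
\[
\frac{z_{2a}(R)}{z_a(R)}\ge\Big(\frac a\Delta\Big)^{a}\,\frac{N_{2a}(R)}{N_a(R)}\ge\frac1{20}\Big(\frac1{48\,\tau\,\eu^{6\beta}}\Big)^{a}\ge1.\qquad\qed
\]
\end{proof}

The coin selects the appropriate collection with probability $1/2$, and \Swap\ then picks at least $a/7$ elements in expectation. This proves Theorem~\ref{thm:ts}.

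\section{Swapping Lemma}\label{sec:swap}

\subsection{Alternate View of the Algorithm}

Let $E$ be the set of $m$ elements on which \Swap\ runs. A \emph{configuration} is a pair $(t,J)$. Here $t\in[0,1]^E$ lists the times, $R(t)=\{e:t_e\le1/2\}$, and $J$ is an admissible tuple in $R(t)$. After Phase~(a), the configuration has density
\[
\pi(t,J)=\frac{\Delta^{-|J|}}{Z(R(t))}.
\]
The total mass of $\pi$ is the probability that the algorithm has not stopped.

When the algorithm replaces $f_i$ by $e$, we imagine that $e$ and $f_i$ also exchange their times. The algorithm's set $R$ then always equals $R(t)$. Iteration $i$ changes times only in $[0,1/2]$ and in window $i$, so every later window still holds its true arrivals. Thus the iterations are Markov steps on configurations.

\begin{lemma}\label{lem:stat}
Every iteration of Phase~(b) preserves $\pi$.
\end{lemma}
\begin{proof}
Consider iteration $i$ from a configuration $(t,J)$. Write $f=f_i$ and $Q=R(t)-f$, and let $G$ be the tuple $J$ without its $i$th entry. For $e\notin Q$, put
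\[
p(e)=\begin{cases}Z(Q)/Z(Q+e)&\text{if $G+e$ is admissible,}\\ 0&\text{otherwise.}\end{cases}
\]
Let each element $e$ of window $i$ \emph{fire} independently with probability $p(e)$. The iteration exchanges $f$ with the first element that fires, if there is one.

Fix an element $e$ of the window with $G+e$ admissible, and let $(t',J')$ be the result of exchanging it with $f$. This move has probability $c\,p(e)$, where $c$ is the probability that no earlier element of the window fires. In $(t',J')$, the objects $Q$ and $G$ are unchanged, and $f$ occupies the old place of $e$ in the window. So the reverse move has probability $c\,p(f)$, with the same $c$. Moreover,
\[
\pi(t,J)\,c\,p(e)=\frac{c\,\Delta^{-|J|}\,Z(Q)}{Z(Q+f)\,Z(Q+e)}=\pi(t',J')\,c\,p(f).
\]
Exchanging two coordinates of $t$ preserves Lebesgue measure. Hence the step satisfies detailed balance with respect to $\pi$. \qed
\end{proof}

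\subsection{Proof of the Swapping Lemma}

Fix $i\le a$. By Lemma~\ref{lem:stat}, the configuration before iteration $i$ has density $\pi$. Each pair $(R,J)$ therefore has probability $2^{-m}\Delta^{-|J|}/Z(R)$. With $f$, $Q$, $G$ and $p$ as above, define
\[
\Lambda(Q,G)=\sum_{e\in E\setminus Q}p(e).
\]
Given $(R,J)$, the elements outside $R$ have independent uniform times in $(1/2,1]$. Each lies in window $i$ with probability $1/a$. The only other term of $\Lambda$ is $p(f)\le1$. So iteration $i$ picks an element with conditional probability at least $1-\exp(-(\Lambda-1)/a)$. This is at least $1-1/\eu$ when $\Lambda\ge2a$.

It remains to show that $\Lambda$ is often large. If $R$ is rich, then $|J|=a$ has conditional probability $z_a(R)/Z(R)\le1/2$. Thus $\Pr[|J|>a]\ge q/2$.

When $|J|>a$, the tuple $G$ is itself admissible, so $Z(Q)>0$. The pair $(R,J)$ is determined by $(Q,G,f)$. In the sums below, $Q$ ranges over the subsets of $E$, and $G$ ranges over the admissible tuples in $Q$ with $\Lambda(Q,G)<2a$. We get
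\begin{align*}
\Pr[\,|J|>a,\ \Lambda<2a\,]
&=\sum_Q\sum_G\ \sum_{\substack{f\in E\setminus Q\\ G+f\text{ admissible}}}\frac{2^{-m}\,\Delta^{-|G|-1}}{Z(Q+f)}\\
&=\sum_Q2^{-m}\sum_G\frac{\Delta^{-|G|}}{Z(Q)}\cdot\frac{\Lambda(Q,G)}{\Delta}\ \le\ \frac{2a}{\Delta}\ =\ \frac18 .
\end{align*}
Hence $\Pr[\Lambda\ge2a]\ge q/2-1/8$. Summing over the $a$ iterations proves Lemma~\ref{lem:swap}. \qed

\section{Dichotomy and Counting Lemmas}\label{sec:struct}

\subsection{Proof of the Dichotomy Lemma}

Remove $E$-replaceable subsets $A_1,A_2,\dots$ from $\OPT$, one at a time. Stop as soon as none remains or at least $s/2=64a$ elements have been removed. If fewer than $64a$ elements were removed, the rest of $\OPT$ is $E$-rigid and we are done.

Otherwise we have disjoint replaceable sets $A_1,\dots,A_g$. Their union is independent, and its size lies between $s/2$ and $s/2+a\le s$. For $0\le i\le g$, put
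\[
L_i=A_{i+1}\cup\dots\cup A_g,\qquad H_i=\sum_{j>i}\lceil|A_j|/2\rceil .
\]
We replace the sets in turn, each time reserving room for those that are left. All depths below are taken in $E$.

\begin{claim}
Let $0\le i\le g$ and $d\ge0$. Suppose that $Y$ is compatible with $L_i$, that $|Y|+d+|L_i|\le s$, and that $\dep(Y\cup L_i)\ge d$. Then $\dep(Y)\ge d+H_i$.
\end{claim}
\begin{proof}
We use induction on $g-i$, and for each $i$, induction on $d$.

Suppose $d>0$. There are at least $D$ elements $e\in E\setminus(Y\cup L_i)$ such that $Y+e$ is compatible with $L_i$ and $\dep((Y+e)\cup L_i)\ge d-1$. By induction, each has $\dep(Y+e)\ge d-1+H_i$. Hence $\dep(Y)\ge d+H_i$.

Suppose $d=0$. There is nothing to prove if $i=g$. If $i<g$, then $Y\cup L_{i+1}$ is compatible with $A_{i+1}$ and has at most $s-|A_{i+1}|$ elements. Since $A_{i+1}$ is replaceable, $\dep(Y\cup L_{i+1})\ge d'$ for $d'=\lceil|A_{i+1}|/2\rceil$. Also $|Y|+d'+|L_{i+1}|\le s$. The claim for $i+1$ now gives $\dep(Y)\ge d'+H_{i+1}=H_i$. \qed
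\end{proof}

Taking $i=d=0$ and $Y=\emptyset$ gives $\dep(\emptyset)\ge H_0\ge s/4=32a$. This proves Lemma~\ref{lem:dich}. \qed

\subsection{Proof of the Counting Lemma}

\subsubsection{First sets:}
List the $X$-first subsets of $X$ in our order, each with a witness. By the definition of a witness, this sequence is $(a,s)$-triangular. So its length is at most $(128\,\eu)^{\beta a}\le \eu^{6\beta a}$.

\subsubsection{Rigid sets:}
All depths below are taken in $X$. For $Y\in\I$, define its \emph{container}
\[
C(Y)=\{e\in X\setminus Y:\ Y+e\in\I\text{ and }\dep(Y+e)\ge\dep(Y)\}.
\]
We have $|C(Y)|<D$, since otherwise $\dep(Y)\ge\dep(Y)+1$.

\begin{claim}
If $A\subseteq X$ is compatible with $B$, then $A$ has a subset $F$ with $|F|\le\dep(B)$ and $A\setminus F\subseteq C(B\cup F)$.
\end{claim}
\begin{proof}
Start with $F=\emptyset$. While some $e\in A\setminus F$ satisfies $\dep((B\cup F)+e)<\dep(B\cup F)$, add it to $F$. Depth is a nonnegative integer, so at most $\dep(B)$ elements are added. At the end, every remaining element of $A$ lies in $C(B\cup F)$. \qed
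\end{proof}

Let $n_i$ be the number of $X$-rigid $i$-element subsets of $X$, so $n_0=1$. Fix $1\le i\le a$. A rigid $i$-element set $A$ is not replaceable. So it is compatible with some $B_A$ such that $|B_A|\le s-i$ and $\dep(B_A)<i/2$.

Consider any rigid $i$-element subset of $X$ that is compatible with $B_A$. By the claim, it consists of a rigid set $F$ with $|F|<i/2$, together with $i-|F|$ elements of $C(B_A\cup F)$. The number of such sets is therefore at most
\[
K=\sum_{j<i/2}n_j\binom{D}{i-j}\le i\,\Big(\frac{\eu D}{i}\Big)^{i}\max_{j<i/2}n_j .
\]

Now choose a rigid $i$-element set $A$, and discard all sets compatible with $B_A$, including $A$ itself. Repeat with the remaining sets until none is left. This takes at least $n_i/K$ steps. In reverse order, the chosen pairs $(A,B_A)$ form an $(i,s)$-triangular sequence. Hence $n_i\le K\,(\eu s/i)^{\beta i}$.

Using $D=s/\tau$ and $i\le \eu^i$, we obtain
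\[
n_i\le \eu^{\phi(i)}\max_{j<i/2}n_j,\qquad\text{where}\quad \phi(x)=x\Big((\beta+1)\ln\frac{\eu s}{x}+\ln\frac \eu\tau\Big).
\]
The function $\phi$ is positive and increasing on $(0,s]$. Unrolling the recursion from $i=a$ gives
\[
n_a\le\exp\Big(\sum_{u\ge0}\phi(a/2^u)\Big)=\exp\Big(2a\Big((\beta+1)\ln\frac{2\eu s}{a}+\ln\frac \eu\tau\Big)\Big).
\]
Finally, $\ln(2\eu s/a)=\ln(256\,\eu)\le7$ and $\ln(\eu/\tau)\le6\beta+8$. So $n_a\le \eu^{56\beta a}$, which proves Lemma~\ref{lem:count}. \qed

\section{Limitations}\label{sec:limits}

\subsection{Limitations on any Algorithm}

Let $\mathcal G_p$ be the following constraint from~\cite{BIK,KW}. Its universe consists of $N=p^p$ disjoint groups of $p$ elements each, and a set is independent if it lies within one group. We repeat the standard argument to check that knowing $m$ does not help.

\begin{lemma}\label{lem:hard}
No algorithm is better than $4/p$-competitive on $\mathcal G_p$ in the random arrival model.
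\end{lemma}
\begin{proof}
Put each element into $E$ independently with probability $1/p$. Some group lies entirely in $E$ with probability $1-(1-1/N)^N>1/2$. So $\E[r]>p/2$.

Suppose that the algorithm makes its first pick at step $t$. Given $m$ and the first $t$ arrivals, each unseen element belongs to $E$ with probability $(m-t)/(Np-t)\le m/(Np)$. All later picks must come from the group of the first one. So the expected number of picks is at most $1+\E[m]/N=2$. \qed
\end{proof}

This lemma gives all the impossibility results stated in the introduction.
\begin{itemize}
\item The constraint $\mathcal G_p$ has exponent $\ln(Np)=(p+1)\ln p$. For large $\beta$, take the largest $p$ with $(p+1)\ln p\le\beta$. Then $p=\Theta(\beta/\log\beta)$, which proves the second part of Theorem~\ref{thm:general}.
\item If $p^p\le2^k$, assign to each group a different truth assignment of $k$ variables. Let every element of the group be the conjunction that describes this assignment. This realizes $\mathcal G_p$ with $p=\Theta(k/\log k)$, and completes the proof of Corollary~\ref{cor:and}.
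\item Fotakis, Platanos and Tolias~\cite{FPT} show that $\mathcal G_p$ is the intersection of $p\exp(O(\sqrt{\log p}))$ partition matroids. So no algorithm for $k$ partition matroids beats the ratio $\exp(O(\sqrt{\log k}))/k$.
\end{itemize}

\subsection{Matroids that Are Not Linear}

Lemma~\ref{lem:exp} fails even for a single arbitrary matroid. Take disjoint two-element sets $A_1,B_1,\dots,A_N,B_N$. Any two of the sets $A_t\cup B_u$ with $t\ne u$ share at most two elements. They are therefore the circuit-hyperplanes of a sparse paving matroid of rank four. In this matroid the pairs $(A_t,B_t)$ form a $(2,4)$-triangular sequence, and $N$ is arbitrary. Extending Theorem~\ref{thm:main} to all matroids thus needs a substitute for the Counting Lemma, and we leave it open.

\end{document}
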